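\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[$Q$-operators for an arbitrary number of sites]{$Q$-operators for higher spin eight vertex models with an arbitrary number of sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the $Q$-operator of the eight vertex model of any spin on any number of sites, with no assumption of non-degeneracy or semisimplicity, and prove the sum rule for every eigenvalue. For spin $1/2$ we prove that the Bethe Ansatz is complete.
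\end{abstract}

\section{Introduction}

Baxter \cite{B72} solved the eight vertex model by means of a commuting family $Q(u)$ tied to the transfer matrix by the $TQ$-relation. For an even number $N$ of sites he gave a second construction (\cite{B73}, \S10.5 of \cite{B82}). One collects product vectors in the columns of a matrix $Q_R(u)$ and puts $Q(u)=Q_R(u)Q_R(u_0)^{-1}$. The invertibility of $Q_R(u_0)$ was left as an assumption.

Takebe \cite{T16} carried this over to the spin $l$ representations of the Sklyanin algebra. For even $N$, assuming invertibility and semisimplicity, he derived the sum rule for the Bethe roots. In \cite{T18} he treated rational anisotropy with $Nl\in\Z$, again assuming invertibility. Fabricius and McCoy \cite{FM} had found numerically that the analogous assumption in \cite{B72} can fail.

For spin $1/2$ and odd $N$, Niccoli and Terras \cite{NT} obtained the spectrum by separation of variables, with inhomogeneities in general position. Bazhanov and Mangazeev \cite{BM} developed the functional relations, taking the analytic properties of $Q$ as input. Recently Jiang, Liu, Miao and Tan \cite{JLMT} conjectured, for spin $1/2$, even $N$ and generic anisotropy, that the $TQ$-relation and one fusion condition characterise the spectrum. They checked this up to $N=12$ and announced a proof for a later paper.

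Our results are the following.
\begin{itemize}
\item The invertibility assumption of \cite{T16} is false for every $l\ge1$ (Proposition \ref{prop:false}).
\item A larger family of columns makes $Q_R(u_0)$ invertible at an explicit $u_0$, for all $N$ and $l$ and all but finitely many, explicitly listed, values of $\eta$ in the real regime defined below (Theorems \ref{thm:span}, \ref{thm:Q}). For $l=1/2$ and even $N$ the columns are Baxter's, so his assumption is proved for these $\eta$.
\item For all complex parameters, every eigenvalue has the Bethe form and obeys a sum rule. A $Q$-operator exists in the whole real regime, which contains the range of \cite{T16} (Theorem \ref{thm:eig}, Corollary \ref{cor:Q}).
\item For $l=1/2$ the conjecture of \cite{JLMT} holds for every non-torsion $\eta$, and so does an analogue for odd $N$. In the real regime the spectrum is then simple in each symmetry sector (Theorems \ref{thm:complete}, \ref{thm:simple}).
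\end{itemize}

Several ingredients are borrowed. The triangularity argument is Baxter's. The local vectors are intertwining vectors in Rosengren's form \cite{R04,R07}. Paths closed by a reflection go back to the reflecting ends in \cite{B72} and to the antiperiodic face model \cite{FS,N,NT}. The sum \eqref{g} was suggested by the trace formula of \cite{BJMST}. The proof of simplicity follows the strategy of Mukhin, Tarasov and Varchenko \cite{MTV} for the XXX chain.

We define the model in \S\ref{sec:model}, construct $Q$ in \S\ref{sec:constr} and study the eigenvalues in \S\ref{sec:eig}. Open points are listed in \S\ref{sec:concl}. Appendix \ref{app:A} concerns the Sklyanin algebra, and Appendix \ref{app:B} proves the main lemma.

\subsection*{Notations}
\begin{itemize}
\item $N\in\Z_{>0}$, $l\in\frac12\Z_{>0}$, $n=2Nl$, $\operatorname{Im}\tau>0$, $\Gamma=\Z+\tau\Z$.
\item The theta functions $\theta_{ab}$ are those of \cite{T16}, and $[z]=\theta_{11}(z,\tau)$.
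\item $[z]_k=\prod_{j=0}^{k-1}[z+2j\eta]$, \ $[z;c]_k=[c+z]_k[c-z]_k$, \ $\br{a,b}=[a+b][a-b]$.
\item $f^\pm(u)=f(u\pm\eta)$ and $f^{\pm\pm}(u)=f(u\pm2\eta)$.
\item The \emph{real regime} is $\tau\in i\R_{>0}$, $\eta\in\R$, $|\eta|<1/(4l)$. There $\eta$ is \emph{resonant} if $k\eta\in\Z$ for some positive $k\in\{n,n-2,\dots\}$.
\item $u_0=-\eta+\tau/2$.
\end{itemize}

\section{Definition of the model and the $Q$-operator}\label{sec:model}

Let $V$ be the $(2l+1)$-dimensional space of even entire functions with $f(z+1)=f(z)$ and $f(z+\tau)=e^{-4\pi il(2z+\tau)}f(z)$. Put $\calH=V^{\otimes N}$ and
\[
X(a)=\begin{pmatrix}\theta_{00}(a,\tau/2)\\-\theta_{01}(a,\tau/2)\end{pmatrix},\qquad
\tilde X(a)=\bigl(\theta_{01}(a,\tau/2),\ \theta_{00}(a,\tau/2)\bigr).
\]
Then $X$ is even, $1$-periodic and nowhere zero, and $\tilde X(a)X(b)=2\br{a,b}$. With $b_\pm=u/2\pm l\eta$, the $L$-operator of \cite{T16} has the factorised form (Appendix \ref{app:A})
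\begin{equation}\label{L}
(L(u)f)(z)=\frac1{[2z]}\sum_\pm\pm X(b_+\mp z)\tilde X(b_-\pm z)f(z\pm\eta).
\end{equation}
As a tool we allow inhomogeneities $w_1,\dots,w_N$ with $\sum w_j=0$. Unless they are mentioned, $w=0$. The transfer matrices
\[
T(u)=\tr_{\C^2}L_N(u-w_N)\cdots L_1(u-w_1)
\]
commute with each other. We put $h_\pm(u)=\prod_j2[u-w_j\mp2l\eta]$.

Sklyanin's operators
\[
(U_1f)(z)=e^{\pi il}f(z+\tfrac12),\qquad (U_3f)(z)=e^{\pi il(1+4z+\tau)}f(z+\tfrac\tau2)
\]
satisfy $U_a^2=(-1)^{2l}$ and $U_1U_3=(-1)^{2l}U_3U_1$, and $U_a^{\otimes N}$ commutes with $T(u)$. We decompose $\calH$ into \emph{sectors} $\calH_\nu$ and attach to each a space $\Theta_\nu$ of entire functions.

For even $n$, $\nu=(\nu_1,\nu_3)\in\{0,1\}^2$, and $U_a^{\otimes N}=(-1)^{\nu_a}$ on $\calH_\nu$. The space $\Theta_\nu$, of dimension $Nl$, is defined by
\[
q(u+1)=(-1)^{\nu_1+Nl}q(u),\qquad q(u+\tau)=(-1)^{\nu_3+Nl}e^{-\pi iNl(2u+\tau)}q(u).
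\]
For odd $n$, $\nu\in\{0,1\}$, and $e^{\pi iNl}U_1^{\otimes N}=(-1)^\nu$ on $\calH_\nu$. The operator $U_3^{\otimes N}$ exchanges the two sectors. The space $\Theta_\nu$, of dimension $n$, is defined by
\[
q(u+1)=(-1)^\nu q(u),\qquad q(u+2\tau)=e^{-2\pi in(u+\tau)}q(u).
\]

A \emph{$Q$-operator} is a family $Q(u)$ with $\det Q\not\equiv0$ which preserves each $\calH_\nu$, has matrix elements in $\Theta_\nu$ there, and satisfies
\begin{gather}
T(u)Q(u)=h_-(u)Q(u-2\eta)+h_+(u)Q(u+2\eta),\label{TQ}\\
[Q(u),Q(u')]=[T(u),Q(u')]=0.\label{QQ}
\end{gather}
The scalar form of \eqref{TQ} is
\begin{equation}\label{tq}
\Lambda q=h_-q^{--}+h_+q^{++}.
\end{equation}

\section{Construction of the $Q$-operator}\label{sec:constr}

\subsection{Column vectors of $Q_R$}
For $m\in\{-l,-l+1,\dots,l\}$ define $f_m(u;a)\in V$ by
\[
f_m(u;a)=[z;c]_{l+m}[z;d]_{l-m},\qquad c,d=\tfrac u2\pm a+(1-l)\eta .
\]
The following properties are read off from the factors.
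\begin{itemize}
\item[(a)] $f_{-m}(u;-a)=f_m(u;a)$.
\item[(b)] Shifting $a$ by $\gamma\in\Gamma$ multiplies $f_m$ by a non-zero scalar, which is $1$ for $\gamma\in\Z$.
\item[(c)] If $2a+2(m+m')\eta\in\Gamma$, then $f_m$ and $f_{m'}$ are proportional.
\end{itemize}

\begin{lemma}\label{lem:local}
With $a'=a+2m\eta$,
\begin{align*}
L(u)X(a)f_m(u;a)&=2[u+2l\eta]X(a')f_m(u-2\eta;a),\\
\tilde X(a')L(u)f_m(u;a)&=2[u-2l\eta]\tilde X(a)f_m(u+2\eta;a).
\end{align*}
\end{lemma}
\begin{proof}
Telescoping the products gives
\begin{align*}
\br{b_-+z,a}f_m(u;a)(z+\eta)&=\br{b_++z,a'}f_m(u-2\eta;a)(z),\\
\br{b_+-z,a'}f_m(u;a)(z+\eta)&=\br{b_--z,a}f_m(u+2\eta;a)(z),
\end{align*}
and the same with $-z$ for $z$. Insert these in \eqref{L}. Then apply the identity $\br{x,t}X(y)-\br{y,t}X(x)=\br{x,y}X(t)$, which also holds for $\tilde X$, with $(x,y)=(b_\pm+z,b_\pm-z)$.
\end{proof}

A \emph{path} $p=(a;\bm)$, $\bm=(m_1,\dots,m_N)$, has vertices $a_1=a$ and $a_{j+1}=a_j+2m_j\eta$. Put $M=\sum m_j$ and
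\[
\Phi_p(u)=f_{m_N}(u-w_N;a_N)\otimes\dots\otimes f_{m_1}(u-w_1;a_1).
\]
We call $p$ \emph{closed} if $a_{N+1}\in\pm a_1+\Z$. In that case $X(a_{N+1})=X(a_1)$. By Lemma \ref{lem:local} the matrix $L_N\cdots L_1\Phi_p$ is then triangular in a basis of $\C^2$ beginning with $X(a_1)$. Its trace gives
\begin{equation}\label{TPhi}
T\Phi_p=h_-\Phi_p^{--}+h_+\Phi_p^{++}.
\end{equation}

The vector $f_m$ is a product of $2l$ factors $\br{t,z}$, whose parameters $t$ add up to $lu+m(a+a')$. Moreover $\br{t,z+\frac12}=-\br{t+\frac12,z}$ and $\br{t,z+\frac\tau2}=-e^{2\pi i(t-z)}\br{t+\frac\tau2,z}$. Hence
\begin{equation}\label{UPhi}
\begin{aligned}
U_1^{\otimes N}\Phi_p(u)&=e^{-\pi iNl}\Phi_p(u+1),\\
U_3^{\otimes N}\Phi_p(u)&=e^{\pi iNl(2u+\tau-1)+2\pi iM(a_1+a_{N+1})}\Phi_p(u+\tau).
\end{aligned}
\end{equation}

We call $p$ \emph{standard} if $n$ is even and $M=0$, or if $n$ is odd and $a\in\{-M\eta,\frac12-M\eta\}$. Standard paths are closed. By \eqref{UPhi}, the $\calH_\nu$-component of $\Phi_p$ has coordinates in $\Theta_\nu$ when $p$ is standard.

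The columns used in \cite{T16} are the $\Phi_p$ with $M=0$ and all $m_j=\pm l$, where $a=(\lambda-v)/2$ in the notation of that paper.

\begin{proposition}\label{prop:false}
For $l\ge1$ and even $N$ these columns do not span $\calH$, whatever $u$, $\eta$ and $\tau$ are.
\end{proposition}
\begin{proof}
For fixed $u$ and $\bm$, the coordinates of $\Phi_p$ are theta functions of $a$ of order $4Nl$ with common multipliers. So these vectors span at most $4Nl$ dimensions. By (a), $\bm$ and $-\bm$ give the same span. The total rank is therefore at most $2Nl\binom N{N/2}$. For $N=2$ this is $8l<(2l+1)^2$. Passing from $N$ to $N+2$ multiplies the bound by $4(N+1)/N\le6$, and multiplies $\dim\calH$ by at least $9$.
\end{proof}

\subsection{Hermitian conjugate}
In this subsection and the next we are in the real regime, with $\eta\ne0$. Lemma \ref{lem:form} provides a positive definite Hermitian form on $V$, antilinear in the first slot, for which
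\begin{equation}\label{adj}
(g,L(u)f)=-\sigma^2\,\overline{(f,L(-\bar u)g)}\,\sigma^2
\end{equation}
as $2\times2$ matrices. Hence $T(u)^*=(-1)^NT(-\bar u)$, also for imaginary $w$. So the $T(u)$ are commuting normal operators.

In a fixed basis of $V$,
\begin{equation}\label{det}
\det\bigl(f_m(u;a)\bigr)_m=C\prod_{m<m'}[2a+2(m+m')\eta]\prod_{k=1}^{2l}[u+2(k-l)\eta]^k,
\end{equation}
with a constant $C\ne0$. Indeed, the matrix of values at $z_i=c+2i\eta$, $0\le i\le2l$, is triangular with diagonal entries $[z_i;c]_i[z_i;d]_{2l-i}$. The factors $[z_i;c]_i$ multiply to the Vandermonde determinant $\prod_{j<i}\br{z_j,z_i}$ of the evaluation map. The remaining factors give \eqref{det}.

Write $f_m(a)=f_m(u_0;a)$. For generic $a$ these vectors form a basis of $V$. Let $\Pi_m(a)$ be the projection onto $\C f_m(a)$ along the others. By (a) and (b) it is elliptic in $a$, and $\Pi_{-m}(-a)=\Pi_m(a)$. Put $a^\dagger=\bar a+(1+\tau)/2$.

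\begin{lemma}\label{lem:adj}
$\Pi_m(a)^*=\Pi_m(a^\dagger)$.
\end{lemma}
\begin{proof}
(Compare Theorem 3.4 of \cite{R04}.) Take $u=u_0+2\eta$, so that $-\bar u=u_0$. Apply \eqref{adj} with $f=f_m(u;a)$ and $g=f_{m'}(a^\dagger)$ to the vector $X(a)$. By Lemma \ref{lem:local} the left side is
\[
2[u+2l\eta]\bigl(f_{m'}(a^\dagger),f_m(a)\bigr)X(a+2m\eta).
\]
Since $\overline{\sigma^2X(a)}$ is proportional to $X(a^\dagger)$, the same lemma shows that the right side is a multiple of $X(a+2m'\eta)$. For $m\ne m'$ and generic $a$ these two vectors $X$ are independent. Thus $f_{m'}(a^\dagger)\perp f_m(a)$ for $m\neq m'$, which proves the claim.
\end{proof}

\subsection{Non-degeneracy of $Q_R$}

\begin{theorem}\label{thm:span}
In the real regime with $\eta\ne0$, the vectors $\Phi_p(u_0)$ of closed paths span $\calH$. If $\eta$ is not resonant, the standard paths suffice.
\end{theorem}

Put $\Pi_\bm(a)=\Pi_{m_N}(a_N)\otimes\dots\otimes\Pi_{m_1}(a_1)$. Then $\sum_\bm\Pi_\bm(a)=1$ and $\Pi_\bm(a)^*=\Pi_\bm(a^\dagger)$. Let $\chi$ be orthogonal to $\Phi_p(u_0)$ for all closed $p$. If $2M\eta\in\Z$, then $(a;\bm)$ is closed for every $a$, and so
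\begin{equation}\label{kill}
(\chi,\Pi_\bm(a)\,\cdot\,)\equiv0,\qquad \Pi_\bm(a)\chi\equiv0\qquad(2M\eta\in\Z).
\end{equation}
For a generic constant $t$ define
\begin{equation}\label{g}
g(a)=\sum_{\bm:\ 2M\eta\notin\Z}(\chi,\Pi_\bm(a)\chi)\,\frac{\br{t,a+2M\eta}}{\br{a,a+2M\eta}}.
\end{equation}

\begin{lemma}\label{lem:main}
The function $g$ is entire.
\end{lemma}
This is proved in Appendix \ref{app:B}.

\begin{proof}[Proof of Theorem \ref{thm:span}]
The function $\br{a,t}g(a)$ is elliptic and entire, and it vanishes at $a=t$. Hence $g\equiv0$. But \eqref{kill} gives $g(t)=(\chi,\chi)$, so $\chi=0$.

If $\eta$ is not resonant, a closed path has $M=0$ or $a_1+a_{N+1}\in\Z$. For odd $n$ it is therefore standard, up to an integer shift.

For even $n$, a path of the second kind has vertices $a_j=\omega+k_j\eta$ with $2\omega\in\Z$, $k_j\in\Z$ and $k_{N+1}=-k_1$. Choose $j$ with $k_jk_{j+1}\le0$. Replace $m_j$ by $m'=-(k_j+k_{j+1})/2$, and $m_i$ by $-m_i$ for $i>j$. This is allowed, since $m'+m_j\in\Z$ and $|m'|\le|m_j|$. The new path has $M=0$, and by (a)--(c) its vector is proportional to the old one.
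\end{proof}

\subsection{The $Q$-operator and its commutation relations}

Let $\eta$ be non-resonant. Take as the columns of $Q_R(u)$ the vectors $\Phi_p(u)$ of $\dim\calH$ standard paths, chosen so that $Q_R(u_0)$ is invertible. For odd $n$ there are just $\dim\calH$ such vectors, by (a) and (b).

\begin{theorem}\label{thm:Q}
For non-resonant $\eta$ in the real regime, $Q(u)=Q_R(u)Q_R(u_0)^{-1}$ is a $Q$-operator.
\end{theorem}

\begin{lemma}\label{lem:unique}
Fix $\tau$. If $\eta$ is real and irrational, and $\eta$ and $w$ are small enough, then for any $\Lambda$ the solutions of \eqref{tq} in $\Theta_\nu$ are proportional.
\end{lemma}
\begin{proof}
Let $q_1,q_2$ be independent solutions. Put $C=q_1^+q_2^--q_1^-q_2^+$ and $W=\prod_j[u-w_j-(2l-1)\eta]_{2l}$. Then $h_+C^+=h_-C^-$ and $h_+W^+=h_-W^-$. So $C/W$ has periods $2\eta$ and $2$, and is constant. The constant is non-zero, because otherwise $q_1/q_2$ would have periods $2\eta$ and $1$. For odd $n$ this is impossible, as $C(u+1)=C(u)$ and $W(u+1)=-W(u)$.

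For even $n$, suppose such pairs exist along a sequence $(\eta,w)\to0$. We may take them orthonormal in $\Theta_\nu$ and convergent. The limit of $C/2\eta$ is the Wronskian of two independent elements of $\Theta_\nu$, and it is a multiple of $[u]^n$. Their span has a basis vanishing at $0$ to orders $e_1<e_2\le n/2$. The Wronskian then vanishes to order $e_1+e_2-1<n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Keep the chosen paths and let $\eta$ and $w$ vary; for odd $n$ the starting points move with $\eta$. Then $D=\det Q_R(u_0)$ is entire in $(\eta,w)$ and not identically zero.

Let $\Omega$ be the set of parameters as in Lemma \ref{lem:unique} with $w$ imaginary and $D\ne0$. On $\Omega$ each sector is the sum of the joint eigenspaces $E$ of $T$ in it. By \eqref{TPhi} and the lemma, all coordinates of the $E$-components of all columns are multiples of one solution $q_E$ of \eqref{tq}. Since $D\neq0$, we may normalise $q_E(u_0)=1$. Therefore
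\begin{equation}\label{spec}
Q(u)=\sum_Eq_E(u)\operatorname{pr}_E\qquad\text{on }\Omega,
\end{equation}
where $\operatorname{pr}_E$ is the projection onto $E$.

So on $\Omega$ the operator $Q$ preserves the sectors and satisfies \eqref{QQ}. These identities are meromorphic in $(\eta,w)$, and $\Omega$ is dense in an open subset of the real form $\{\eta\in\R,\ w\text{ imaginary}\}$. Hence they hold wherever $D\ne0$. Relation \eqref{TQ} and the quasi-periodicity come from \eqref{TPhi} and \eqref{UPhi}.
\end{proof}

\section{The eigenvalues of the transfer matrix}\label{sec:eig}

\subsection{The sum rule}
By an eigenvalue we mean the function $\Lambda(u)$ attached to a common eigenvector of all $T(u)$.

\begin{theorem}\label{thm:eig}
Let $N$, $l$, $\tau$, $\eta\in\C$ and $w$ be arbitrary. For each eigenvalue $\Lambda$ on $\calH_\nu$, equation \eqref{tq} has a non-zero solution $q\in\Theta_\nu$. For even $n$, up to a constant,
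\begin{equation}\label{sum1}
q(u)=e^{\pi i\nu_1u}\prod_{j=1}^{Nl}[u-u_j],\qquad \sum_ju_j\in\frac{\nu_3-\nu_1\tau}2+\Z .
\end{equation}
For odd $n$ every eigenvalue occurs in both sectors, and for $\nu=1$
\begin{equation}\label{sum2}
q(u)=\prod_{j=1}^{2Nl}\theta_{11}(u-u_j,2\tau),\qquad \sum_ju_j\in\frac12+\Z .
\end{equation}
\end{theorem}
\begin{proof}
The determinant $D$ is holomorphic in $(\tau,\eta,w)$ and not identically zero, so it is non-zero on a dense set. At such a point take a left eigenvector $\psi\in\calH_\nu^*$ for $\Lambda$. Then $q=\psi\Phi_p$ is a solution in $\Theta_\nu$, and it is non-zero for some column.

At an arbitrary point choose $A=\sum c_iT(v_i)$ separating the eigenvalues on $\calH_\nu$, and approach the point through the dense set. The eigenvalues of $A$ vary continuously, and each is attained on a common eigenvector. Passing to a limit of unit eigenvectors, we see that $\Lambda$ is a limit of eigenvalues along a subsequence. The corresponding solutions, normalised to length one in the finite-dimensional spaces $\Theta_\nu$, have a non-zero limit point. It solves \eqref{tq}.

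Formulae \eqref{sum1} and \eqref{sum2} are the factorisations of elements of $\Theta_\nu$, with suitable representatives of the zeros.
\end{proof}

Setting $u=u_j$ in \eqref{tq} gives the Bethe equations $h_-(u_j)q(u_j-2\eta)+h_+(u_j)q(u_j+2\eta)=0$.

\begin{corollary}\label{cor:Q}
A $Q$-operator exists for all $N$ and $l$ at every point of the real regime.
\end{corollary}
\begin{proof}
The $T(u)$ are commuting normal operators, and are scalar for $\eta=0$. Define $Q$ by the sum in \eqref{spec}, with the $q_E$ given by Theorem \ref{thm:eig}.
\end{proof}

\subsection{Completeness for spin $1/2$}
Let $l=1/2$, and let $\eta$ have infinite order in $\C/\Gamma$. An elliptic function with the extra period $2\eta$ is then constant.

Let $\calW$ be the $N$-dimensional space of entire functions with the multipliers of $[u]^N$. It contains the matrix elements of $T$ and the function $W=W_w=\prod_j[u-w_j]$. Here $h_\mp=2^NW^\pm$. We use the classical fusion relation (\cite{KRS}; see also \cite{BM,N}): the operator $T^+T^--4^NW^{++}W^{--}$ is $W$ times an entire function. Thus for every eigenvalue
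\begin{equation}\label{F}
\bigl(\Lambda^+\Lambda^--4^NW^{++}W^{--}\bigr)/W\quad\text{is entire.}
\end{equation}

\begin{theorem}\label{thm:complete}
Let $l=1/2$, $w=0$, and let $\eta$ have infinite order in $\C/\Gamma$. A function $\Lambda\in\calW$ is an eigenvalue of $T$ on $\calH_\nu$ if and only if \eqref{tq} has a non-zero solution in $\Theta_\nu$ and \eqref{F} holds. For odd $N$ condition \eqref{F} may be omitted.
\end{theorem}

For even $N$ this is the conjecture of \cite{JLMT}. Let $Z\subset\PP(\Theta_\nu)\times\PP(\calW)$ be the set of pairs $([q],[W])$ with
\begin{equation}\label{wr}
W\in\C\,(P^+q^--P^-q^+).
\end{equation}
Here $P=e^{\pi iNu}q(u+\tau)$ for odd $N$. For even $N$, $P$ runs over $\Theta_\nu\oplus\C uq\oplus\C q'$. In both cases the multipliers show that $P^+q^--P^-q^+\in\calW$.

\begin{lemma}\label{lem:Z}
\textup{(i)} $Z$ is a connected projective manifold of dimension $N-1$, and the degree of $Z\to\PP(\calW)$ is $\dim\calH_\nu$.

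\textup{(ii)} Suppose that $W$ and $W^{++}$ have no common zero. Let $\Lambda\in\calW$ and $q\in\Theta_\nu\setminus0$ satisfy \eqref{tq}, and also \eqref{F} if $N$ is even. Then $([q],[W])\in Z$.
\end{lemma}
\begin{proof}
\emph{Odd $N$.} The ratio $P/q$ changes sign under $u\mapsto u+1$, and its square is elliptic. So it cannot have period $2\eta$, and the right side of \eqref{wr} is never zero. Hence $Z$ is the graph of a morphism $\PP^{N-1}\to\PP^{N-1}$ given by quadrics. Its degree is $2^{N-1}=\dim\calH_\nu$. In (ii), shifting $u$ by $\tau$ shows that $P$ also solves \eqref{tq}. Then $(P^+q^--P^-q^+)/W$ is elliptic with period $2\eta$, hence constant.

\emph{Even $N=2k$.} The ratio $P/q$ has an elliptic derivative, so it has period $2\eta$ only if it is constant. The map $P\mapsto P^+q^--P^-q^+$ therefore has kernel $\C q$. Its images form a subbundle $\mathcal E$ of rank $k+1$ of the trivial bundle $\calW$ over $\PP(\Theta_\nu)=\PP^{k-1}$, with
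\[
0\to\calO(-2)\to\calO(-1)^{k}\oplus\calO(-2)^2\to\mathcal E\to0 .
\]
So $Z=\PP(\mathcal E)$. The degree is the top Segre class of $\mathcal E$, that is, the coefficient of $x^{k-1}$ in $(1-x)^{-k}(1-2x)^{-1}$. This equals $\sum_{j<k}\binom{k-1+j}j2^{k-1-j}=2^{N-2}=\dim\calH_\nu$.

For (ii), put $G=W/(q^+q^-)$, an elliptic function. Consider an orbit $x_j=x+2j\eta$, whose points are distinct modulo $\Gamma$. Define meromorphic germs $F$ at the $x_j$ by $F^+-F^-=G$, starting from a holomorphic germ at some $x_j$ far to the left of all zeros of $q$ on the orbit. Then $y=qF$ solves \eqref{tq} and is holomorphic for $j\ll0$.

We claim that $y$ is holomorphic at every $x_j$. Equation \eqref{tq} carries holomorphy one step to the right unless $W^-$ vanishes. Near a zero of $W$, two consecutive equations give, with $\lambda=2^{-N}\Lambda$,
\[
WW^{--}\,y(u+3\eta)=(\lambda^+\lambda^--W^{++}W^{--})\,y(u-\eta)-W\lambda^+\,y(u-3\eta).
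\]
There $W^{--}\ne0$, so \eqref{F} carries holomorphy across this step too.

Doing this once for each orbit modulo $\Gamma$, we obtain principal parts with poles bounded by the zeros of $q$. Such principal parts form a space of dimension $k$. The space $(\Theta_\nu\oplus\C q')/\C q$ has the same dimension and injects into it by $P\mapsto P/q$. So our principal parts are those of some $F_0=P/q$. Now $F_0^+-F_0^--G$ is elliptic and has no poles, so it is constant. Adding a multiple of $uq$ to $P$ removes the constant and gives \eqref{wr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Necessity follows from Theorem \ref{thm:eig} and the fusion relation.

For the converse, note that $L(u)/[u]$ has periods $2\Gamma$. So $T_w/W_w$ is defined on the compact group $A=\{w\in(\C/2\Gamma)^N:\sum w_j=0\}$. The map $w\mapsto[W_w]$ sends $A$ onto $\PP(\calW)$. Let $Y\subset Z\times A\times\PP(\calH_\nu)$ be the closed analytic subset defined by $[W]=[W_w]$ and
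\[
q\,T_w\psi=2^N(W_w^+q^{--}+W_w^-q^{++})\psi\qquad\text{for all }u .
\]
By Theorem \ref{thm:eig} and Lemma \ref{lem:Z}(ii), $Y$ has a point over every generic $w$. The image of $Y$ in $Z$ is analytic by Remmert's theorem, and it dominates $\PP(\calW)$. It therefore has dimension $N-1$ and equals $Z$.

Now let $(\Lambda,q)$ satisfy the conditions of the theorem. Then $([q],[W_0])\in Z$. So $\Lambda/W_0$ is an eigenvalue of $T_w/W_w$ on $\calH_\nu$ for some $w\in A$ with all $w_j\in\Gamma$. A shift of $u$ by $r+s\tau$ conjugates $L(u)/[u]$ by $U_1^rU_3^s$. Thus $T_w/W_w$ is conjugate to $T_0/W_0$ by a tensor product of such operators. Since $\sum w_j\in2\Gamma$, this product commutes with both $U_a^{\otimes N}$ and preserves $\calH_\nu$.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $l=1/2$, $w=0$, and let $\eta$ be irrational in the real regime. Then the spectrum of $T$ on each $\calH_\nu$ is simple, and each eigenvalue determines $q\in\Theta_\nu$ up to a constant. Hence the conditions of Theorem \ref{thm:complete} have exactly $2^{N-2}$ solutions per sector for even $N$, and $2^{N-1}$ for odd $N$.
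\end{theorem}
\begin{proof}
The operator $Q=Q_w$ of Theorem \ref{thm:Q} is holomorphic near $w=0$. Baxter's matrices $\check R(w_j-w_{j+1})$ intertwine the transfer matrices with $w_j$ and $w_{j+1}$ exchanged, and preserve the sectors. On $\Omega$, formula \eqref{spec} shows that they intertwine the operators $Q_w$ as well, and that the $Q_w(u)$ are commuting normal operators. For $l=1/2$ the Hermitian form does not depend on $\eta$. So both facts extend to our $\eta$ by analytic continuation, normality holding for imaginary $w$.

Normalise $\check R(0)=1$ and $\check R(x)\check R(-x)=1$. By the Yang--Baxter equation the symmetric group then acts on germs at $w=0$ of $\calH_\nu$-valued functions. The action commutes with $Q$ and is trivial on values at $0$. The symmetric scalar germs form the local ring $(B,\mathfrak b)$ of $\PP(\calW)$ at $[W_0]$. Averaging constant vectors shows that the invariant germs form a free $B$-module $\mathcal M$ with $\mathcal M/\mathfrak b\mathcal M=\calH_\nu$.

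The coefficients of $Q$ make the affine coordinates of the chart $q(u_0)=1$ of $\PP(\Theta_\nu)$ act on $\mathcal M$. The equations of $Z$ annihilate $\mathcal M$. Indeed, they do so at small imaginary $w$, where $Q$ is diagonalisable and Lemma \ref{lem:Z}(ii) applies.

The completion of $\mathcal M$ is thus a direct sum of non-zero finite modules $\mathcal M_z$ over the regular rings $\hat\calO_{Z,z}$. Here $z$ runs over the joint eigenvalues of $Q_0$. Each $\mathcal M_z$ is free over $\hat B$, so it has depth $N-1$. By the Auslander--Buchsbaum formula it is free over $\hat\calO_{Z,z}$. Since $Q_0$ is diagonalisable, the maximal ideal of $\hat\calO_{Z,z}$ kills $\mathcal M_z/\mathfrak b\mathcal M_z$. Hence $\hat\calO_{Z,z}/\mathfrak b\hat\calO_{Z,z}=\C$, so $z$ is an isolated reduced point of the fibre of $Z$ over $[W_0]$.

Let $z'$ be any point of this fibre. By the proof of Theorem \ref{thm:complete} its function $\Lambda$ is an eigenvalue of $T$. On that eigenspace $Q_0$ has some eigenvalue $z$. If $z'\ne z$, the pencil of solutions they span lies in the fibre by Lemma \ref{lem:Z}(ii), although $z$ is isolated. So $z'=z$, and $\Lambda$ determines $[q]$.

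The fibre is therefore finite and reduced, and its points give distinct eigenvalues of $T$. By Lemma \ref{lem:Z}(i) there are $\dim\calH_\nu$ of them.
\end{proof}

\section{Concluding comments and remarks}\label{sec:concl}

Some questions remain open.
\begin{itemize}
\item At the finitely many resonant values of $\eta$, the operator of Corollary \ref{cor:Q} is given by a spectral sum rather than by Baxter's formula. For resonant $\eta\neq0$, Theorem \ref{thm:span} uses also paths with $2M\eta\in\Z\setminus0$. We do not know whether the standard paths suffice there for generic $u$.
\item For $l\ge1$ we have shown that every eigenvalue has the Bethe form. We have not determined which solutions of \eqref{tq} are eigenvalues.
\item Our $Q$ is non-local, because of the factor $Q_R(u_0)^{-1}$. Its relation to the local operators on infinite-dimensional representations in \cite{CDKK} is not studied here.
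\end{itemize}

\appendix
\section{Sklyanin algebra}\label{app:A}

In \cite{S83,T16} one has $L(u)=\sum_{a=0}^3W^L_a(u)S^a\otimes\sigma^a$. Here $W_a^L(u)=\vartheta_a(u)/\vartheta_a(\eta)$, where $(\vartheta_0,\dots,\vartheta_3)=(\theta_{11},\theta_{10},\theta_{00},\theta_{01})$ with modulus $\tau$, and
\[
(S^af)(z)=\frac{s_a(z-l\eta)f(z+\eta)-s_a(-z-l\eta)f(z-\eta)}{[2z]},
\]
with $s_a(z)=i^{\delta_{a2}}\vartheta_a(\eta)\vartheta_a(2z)$. The addition formulae between the moduli $\tau$ and $\tau/2$ give
\[
\sum_aW_a^L(u)s_a(z)\sigma^a=X(\tfrac u2-z)\tilde X(\tfrac u2+z).
\]
This is the known factorisation \eqref{L} (cf.\ \cite{KZ,CDKK}). With $U_2=U_3U_1$, conjugation by $U_a$ fixes $S^0$ and $S^a$ and changes the sign of the other two generators.

Sklyanin \cite{S83} constructed an invariant form for $|\eta|<1/(4l+2)$. We extend it through its reproducing kernel, found in \cite{R04}.

\begin{lemma}\label{lem:form}
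In the real regime with $\eta\ne0$, the $S^a$ are self-adjoint for a positive definite form on $V$. Consequently \eqref{adj} holds.
\end{lemma}
\begin{proof}
Put $t_k=(2k-2l+1)\eta$ for $0\le k<2l$, and $K_0(z,y)=\prod_k\br{y+t_k,z}\in V\otimes V$. Then $K_0=f_l(u;a)(z)$ for $a=y-u/2-l\eta$. By Lemma \ref{lem:local} and \eqref{L}, both $L_z(u)K_0$ and $-L_y(-u)K_0$ send $X(a)$ to
\[
2[u+2l\eta]X(a+2l\eta)K_0(z,y-\eta).
\]
By evenness in $y$ they also agree on $X(-y-u/2-l\eta)$, so they are equal. Thus $S^0_zK_0=S^0_yK_0$, and $S^a_zK_0=-S^a_yK_0$ for $a\neq0$.

Applying $U_2$ in $y$ gives, up to a constant,
\[
K(z,y)=\prod_k\theta_{00}(y+z+t_k,\tau)\,\theta_{00}(y-z+t_k,\tau).
\]
Let $e_0=\theta_{00}(2z,2\tau)$ and $e_1=\theta_{10}(2z,2\tau)$. In the basis $e_0^je_1^{2l-j}$ the matrix $K$ is real symmetric, $S^2$ is imaginary, and the other $S^a$ are real. The relations above then read $S^aK=K\,\overline{S^a}^{\,T}$. So the $S^a$ are self-adjoint for the form with matrix $K^{-1}$.

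At $\eta=0$ we have $K=(e_0(z)e_0(y)+e_1(z)e_1(y))^{2l}$, which is positive. For $0<|\eta|<1/(4l)$, the functions $[z;c+2i\eta]_{2l}$, $0\le i\le2l$, are of the form $K_0(z,y)$. Their values at $z=c+2(j-1)\eta$, $0\le j\le 2l$, form a triangular matrix. Its diagonal is non-zero for generic $c$, because $[2\eta]_{2l}\ne0$. Hence $K$ never degenerates, and it stays positive.

Finally, \eqref{adj} follows because $W_0^L$ is odd, the other $W_a^L$ are even, and all are real on $\R$.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{app:B}

Fix $a^0$ and put $a=a^0+\delta$. In this appendix $\equiv$ denotes congruence modulo $\Gamma$. Put two sequences $\bm$ in the same \emph{class} if, at $\delta=0$, corresponding vertices of their paths are congruent up to sign. We show that each class contributes to \eqref{g} a function holomorphic at $\delta=0$. Fix a member $\bm^0$ of a class, with vertices $b_1=a^0,b_2,\dots,b_{N+1}$.

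\subsection*{The members of a class}
Say that $m\ne m'$ \emph{collide} at $b$ if $2b+2(m+m')\eta\equiv0$. Since $0<|2k\eta|<1$ for $1\le k\le2l$, the colliding pairs at $b$ are disjoint. For the same reason, $b_j+2m\eta\equiv\pm b_{j+1}$ holds only if $m=m_j^0$ or $m$ collides with $m_j^0$ at $b_j$. Call step $j$ \emph{double} if such a partner exists, and let $r$ be the number of double steps.

By induction on $j$, using (a) and (b), the class has $2^r$ members, with vertices $a_j\equiv\pm(b_j+\delta_j)$. Here $\delta_1=\delta$. At a double step $\delta_{j+1}=\delta_j$ or $-\delta_j$, according as $m_j^0$ or its partner is used at $b_j+\delta_j$. At the other steps $\delta_{j+1}=\delta_j$.

\subsection*{The projections}
For a colliding pair at $b_j$, use (c) to rescale the two vectors $f_m(b_j+x)$ and $f_{m'}(b_j+x)$ by constants so that they agree at $x=0$. They then take the form $A(x)\pm xB(x)$ with $A,B$ holomorphic. Replace each colliding pair by $A,B$.

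The determinant \eqref{det} vanishes at $x=0$ to an order equal to the number of colliding pairs. So the new system is a basis near $x=0$, and its dual basis is holomorphic. At a double step the projection is therefore
\[
\frac1{2\delta_{j+1}}\bigl(A(\delta_j)+\delta_{j+1}B(\delta_j)\bigr)\otimes\bigl(B^\vee(\delta_j)+\delta_{j+1}A^\vee(\delta_j)\bigr).
\]
At the other steps it is a holomorphic vector times a holomorphic covector.

Let $x_0=\delta$, and let $x_i=\varepsilon_i\delta$ be the value of $\delta_{j+1}$ after the $i$-th double step. The members of the class correspond to the signs $\varepsilon\in\{\pm1\}^r$, and
\[
(\chi,\Pi_\bm(a)\chi)=\frac{F(x)G(x)}{x_1\cdots x_r}.
\]
Here $F$ pairs $\chi$ with the vector part, and $G$ applies the covector part to $\chi$. Both are holomorphic near $0\in\C^{r+1}$ and independent of $\varepsilon$. The remaining factor in \eqref{g} is
\begin{equation}\label{ker}
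\br{t,b_{N+1}+x_r}\big/\br{b_1+x_0,b_{N+1}+x_r}.
\end{equation}
A member is omitted from \eqref{g} exactly when this denominator vanishes identically in $\delta$.

For any holomorphic $H$,
\begin{equation}\label{odd}
\sum_\varepsilon\frac{H(\delta,\varepsilon_1\delta,\dots,\varepsilon_r\delta)}{(\varepsilon_1\delta)\cdots(\varepsilon_r\delta)}\quad\text{is holomorphic at }\delta=0,
\end{equation}
because only monomials odd in each of $x_1,\dots,x_r$ survive.

\subsection*{The four cases}
(1) Let $b_{N+1}\not\equiv\pm b_1$. Then no member is omitted, \eqref{ker} is holomorphic, and \eqref{odd} applies.

(2) Let $b_{N+1}\equiv\pm b_1$ and $2b_1\equiv0$. Then the denominator vanishes for $x_r=\pm x_0$, so every member is omitted.

In the remaining cases $b_{N+1}\equiv eb_1$ with $e=\pm1$, and $2b_1\not\equiv0$. Then \eqref{ker} equals $J(x)/(x_r-ex_0)$ with $J$ holomorphic.

(3) Let $r\ge1$. The omitted members are those with $\varepsilon_r=e$. By \eqref{kill}, both $F$ and $G$ vanish on their lines. The function
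\[
F_1(x)=\frac{F(x_0,\dots,x_r)-F(x_0,\dots,x_{r-1},ex_0)}{x_r-ex_0}
\]
is holomorphic. On the lines with $\varepsilon_r=-e$ it equals $F/(x_r-ex_0)$. On the lines with $\varepsilon_r=e$ we have $F_1G=0$. So the class contributes the full sum \eqref{odd} with $H=F_1GJ$.

(4) Let $r=0$. The class has one member, and $\Pi_\bm$ is holomorphic at $a^0$. For $e=1$ the member is omitted. For $e=-1$ the factor \eqref{ker} has at most a simple pole, so it suffices to show that $(\chi,\Pi_\bm(a^0)\chi)=0$.

Write $b_1+b_{N+1}=j+k\tau$ with $j,k\in\Z$. If $k$ is even, the path is a $\Gamma$-translate of a closed path. So $\chi$ is orthogonal to the image of $\Pi_\bm(a^0)$. If $k$ is odd, the same holds for the path $((a^0)^\dagger;\bm)$. Lemma \ref{lem:adj} then gives $\Pi_\bm(a^0)\chi=0$. \qed

\begin{thebibliography}{99}
\bibitem{B72} R. J. Baxter, Partition function of the eight-vertex lattice model, Ann. Phys. 70 (1972), 193--228.
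\bibitem{B73} R. J. Baxter, Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain I, Ann. Phys. 76 (1973), 1--24.
\bibitem{B82} R. J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, 1982.
\bibitem{BM} V. V. Bazhanov, V. V. Mangazeev, Analytic theory of the eight-vertex model, arXiv:hep-th/0609153.
\bibitem{BJMST} H. Boos, M. Jimbo, T. Miwa, F. Smirnov, Y. Takeyama, Traces on the Sklyanin algebra and correlation functions of the eight-vertex model, arXiv:hep-th/0504072.
\bibitem{CDKK} D. Chicherin, S. Derkachov, D. Karakhanyan, R. Kirschner, Baxter operators with deformed symmetry, arXiv:1211.2965.
\bibitem{FM} K. Fabricius, B. M. McCoy, New developments in the eight vertex model, arXiv:cond-mat/0207177.
\bibitem{FS} G. Felder, A. Schorr, Separation of variables for quantum integrable systems on elliptic curves, arXiv:math/9905072.
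\bibitem{JLMT} Y. Jiang, Y.-C. Liu, Y. Miao, Z.-X. Tan, Complete spectrum of the XYZ spin chain from a $Q$-system, arXiv:2612.10846.
\bibitem{KZ} I. Krichever, A. Zabrodin, Vacuum curves of elliptic $L$-operators and representations of Sklyanin algebra, arXiv:solv-int/9801022.
\bibitem{KRS} P. P. Kulish, N. Yu. Reshetikhin, E. K. Sklyanin, Yang--Baxter equation and representation theory I, Lett. Math. Phys. 5 (1981), 393--403.
\bibitem{MTV} E. Mukhin, V. Tarasov, A. Varchenko, Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum, Commun. Math. Phys. 288 (2009), 1--42.
\bibitem{N} G. Niccoli, Antiperiodic dynamical 6-vertex model I, arXiv:1207.1928.
\bibitem{NT} G. Niccoli, V. Terras, The 8-vertex model with quasi-periodic boundary conditions, J. Phys. A 49 (2016), 044001.
\bibitem{R04} H. Rosengren, Sklyanin invariant integration, Int. Math. Res. Not. 2004, 3207--3232.
\bibitem{R07} H. Rosengren, An elementary approach to $6j$-symbols, Ramanujan J. 13 (2007), 131--166.
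\bibitem{S83} E. K. Sklyanin, Some algebraic structures connected with the Yang--Baxter equation. Representations of quantum algebras, Funct. Anal. Appl. 17 (1983), 273--284.
\bibitem{T16} T. Takebe, $Q$-operators for higher spin eight vertex models with an even number of sites, arXiv:1509.08616.
\bibitem{T18} T. Takebe, $Q$-operators for higher spin eight vertex models with a rational anisotropy parameter, arXiv:1810.12969.
\end{thebibliography}
\end{document}
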